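# A short proof of the logarithmic bound for the tangential speed of holomorphic semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cordella proved Bracci's conjecture that the tangential speed of a parabolic semigroup of holomorphic self-maps of the disc is at most $\frac12\log t+O(1)$. We prove this in a few lines from the Schwarz–Pick lemma, Wolff's lemma and the Euclidean triangle inequality. The argument also gives a sharp bound valid at every time.

## 1. Introduction

Let $(\phi_t)_{t\ge0}$ be a continuous semigroup of holomorphic self-maps of the unit disc $\mathbb D$. It is *non-elliptic* if $\phi_t$ has no fixed point in $\mathbb D$ for $t>0$. In that case all orbits converge to one point $\tau\in\partial\mathbb D$, the Denjoy–Wolff point. The *parabolic* semigroups are the non-elliptic ones whose angular derivatives $\phi_t'(\tau)$ equal $1$.

Let $k$ be the hyperbolic distance given by the metric $|dz|/(1-|z|^2)$. The *tangential speed*, introduced by Bracci [3], is the distance from $\phi_t(0)$ to the diameter ending at $\tau$:
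$$
v^T(t)=\min_{-1<r<1}k(\phi_t(0),r\tau).
$$

**Theorem 1** (Cordella [6, Theorem 1.1]). *For every parabolic semigroup, and more generally for every non-elliptic semigroup,*
$$
\limsup_{t\to\infty}\Big[v^T(t)-\tfrac12\log t\Big]<+\infty .
$$

**Previous work.** The theorem was conjectured by Bracci [3]. Parabolic groups show that the factor $\frac12$ is optimal. Zarvalis [10] showed that $v^T(t)-\frac12\log t$ need not be bounded, even for parabolic semigroups of positive hyperbolic step. Cordella [7] showed that it is bounded for $t\ge1$ when the semigroup has finite shift.

The only proof of Theorem 1 that I know is the one in [6], which is also the source cited in the recent paper [8]. It has three stages:

1. a reduction to Koenigs domains bounded by Jordan curves;
2. a reduction to positive hyperbolic step, using the quasi-geodesics constructed in [5], Gromov's shadowing lemma and the Jordan curve theorem;
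3. a comparison theorem for tangential speeds, using Carathéodory's extension theorem and harmonic measure.

**What is new.** Section 2 replaces all three stages by one telescoping sum. The proof has no case distinctions, and it uses neither the Koenigs function nor the infinitesimal generator. Section 3, which is not needed for Theorem 1, gives two refinements that I have not seen in the literature. The first is a sharp inequality for every $t$, with its equality case. The second shows that $v^T(t)-\frac12\log t\to-\infty$ whenever the hyperbolic step is zero.

The underlying device is to measure the steps of an orbit in the half-plane against its increasing real part. This is classical in iteration theory; see Pommerenke [9].

## 2. Proof of Theorem 1

### Passing to the half-plane

The Cayley transform $C(z)=(\tau+z)/(\tau-z)$ maps $\mathbb D$ onto $\mathbb H=\{\operatorname{Re}w>0\}$. It sends $0$ to $1$ and the diameter $(-\tau,\tau)$ onto $(0,\infty)$. Put
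$$
\psi_t=C\circ\phi_t\circ C^{-1},\qquad w_t=\psi_t(1)=x_t+iy_t .
$$
We also write $k$ for the hyperbolic distance transported to $\mathbb H$. We use two textbook facts.

**Schwarz–Pick lemma** [1, Theorems 6.4 and 7.4]. Holomorphic self-maps of $\mathbb H$ do not increase the quantity
$$
2\sinh k(a,b)=\frac{|a-b|}{\sqrt{\operatorname{Re}a\,\operatorname{Re}b}}. \tag{1}
$$

**Wolff's lemma** [4, Theorem 1.8.4]. The horodiscs at the Denjoy–Wolff point are invariant, that is, $\operatorname{Re}\psi_t(w)\ge\operatorname{Re}w$ for all $w\in\mathbb H$ and $t\geq0$. In particular, $x_t$ is non-decreasing and $x_t\ge x_0=1$.

Formula (1) also computes the tangential speed. For $r>0$ it gives
$$
\cosh 2k(w_t,r)=1+\frac{|w_t-r|^2}{2rx_t}=\frac{|w_t|^2+r^2}{2rx_t}.
$$
This is smallest at $r=|w_t|$. Hence $\cosh 2v^T(t)=|w_t|/x_t$, and therefore
$$
\sinh 2v^T(t)=\frac{|y_t|}{x_t}\le\frac{|w_t-1|}{x_t}. \tag{2}
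$$

### The estimate

Fix $t>0$ and an integer $n\ge1$, and let $h=t/n$. For $0\le j<n$, the map $\psi_{jh}$ sends the points $1$ and $w_h$ to $w_{jh}$ and $w_{(j+1)h}$. By the Schwarz–Pick lemma and then Wolff's lemma,
$$
|w_{(j+1)h}-w_{jh}|\le|w_h-1|\sqrt{\frac{x_{jh}\,x_{(j+1)h}}{x_h}}\le|w_h-1|\,x_t .
$$
Summing over $j$ and using (2), we get
$$
\boxed{\ \sinh 2v^T(t)\le\frac{|w_t-1|}{x_t}\le n\,|w_{t/n}-1|.\ } \tag{3}
$$
Take $n=\lceil t\rceil$, and let $M=\max_{0\le s\le1}|w_s-1|$, which is finite because the orbit is continuous. Since $e^u\le1+2\sinh u$ for $u\ge0$, inequality (3) gives
$$
v^T(t)\le\tfrac12\log\big(1+2M\lceil t\rceil\big)\le\tfrac12\log t+\tfrac12\log(1+4M)\qquad(t\ge1).
$$
This proves Theorem 1. $\qquad\blacksquare$

## 3. Complements

We keep the notation of Section 2.

### A sharp bound at every time

By the theorem of Berkson and Porta [2], the infinitesimal generator $G(z)=\lim_{h\downarrow0}(\phi_h(z)-z)/h$ exists at each $z\in\mathbb D$.

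**Theorem 2.** *Every non-elliptic semigroup satisfies*
$$
v^T(t)\le\tfrac12\operatorname{arsinh}\big(2|G(0)|\,t\big)\qquad\text{for all }t>0 .
$$
*If equality holds for one $t>0$, then $(\phi_t)$ is a parabolic group, that is, $\psi_s(w)=w+ibs$ for some real $b\ne0$. For a parabolic group, equality holds for all $t$.*

*Proof.* Since $w_h-1=2\phi_h(0)/(\tau-\phi_h(0))$, we have $|w_h-1|/h\to2|G(0)|$ as $h\downarrow0$. Letting $n\to\infty$ in (3) gives
$$
\sinh 2v^T(t)=\frac{|y_t|}{x_t}\le\frac{|w_t-1|}{x_t}\le2|G(0)|\,t .
$$

Suppose that equality holds at some $t>0$. Then $|y_t|=|w_t-1|$, so $x_t=1$, and hence $x_s=1$ for $0\le s\le t$. For such $s$, the harmonic function $\operatorname{Re}(\psi_s(w)-w)$ is non-negative and vanishes at $w=1$. By the minimum principle it vanishes identically, so $\psi_s(w)=w+iy_s$.

The semigroup law extends this formula to all $s\ge0$ and shows that $s\mapsto y_s$ is additive. By continuity $y_s=bs$, and $b\ne0$ because the semigroup is non-elliptic.

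Conversely, if $\psi_s(w)=w+ibs$, then $2|G(0)|=|b|$, and (2) gives $\sinh2v^T(t)=|b|t$. $\qquad\blacksquare$

### The constant and the hyperbolic step

By the Schwarz–Pick lemma, $d(s)=k(w_s,w_{s+1})$ is non-increasing. Its limit $\delta\ge0$ as $s\to\infty$ is the *hyperbolic step* of the orbit.

**Theorem 3.** *Every non-elliptic semigroup satisfies*
$$
\limsup_{t\to\infty}\Big[v^T(t)-\tfrac12\log t\Big]\le\tfrac12\log(4\sinh\delta),
$$
*where $\log0=-\infty$. Equality holds for parabolic groups. In particular, $v^T(t)-\frac12\log t\to-\infty$ for every parabolic semigroup of zero hyperbolic step.*

*Proof.* Write $t=n+r$ with $n=\lfloor t\rfloor$. For $0\le j<n$, formula (1) and the monotonicity of $d(s)$ and $x_s$ give
$$
|w_{r+j+1}-w_{r+j}|\le2x_t\sinh d(j).
$$
Also $|w_r-1|\le M\le Mx_t$. Summing and using (2), we obtain
$$
e^{2v^T(t)}\le1+2\sinh2v^T(t)\le1+2M+4\sum_{j=0}^{n-1}\sinh d(j).
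$$
Since $d(j)\to\delta$, the right side divided by $t$ tends to $4\sinh\delta$. Taking logarithms proves the inequality.

If $\psi_t(w)=w+ibt$, then $2\sinh\delta=|b|$ by (1), while $e^{2v^T(t)}/t\to2|b|$ by (2). So equality holds. $\qquad\blacksquare$

### Iterates of a single map

The proof of (3) uses only the iterates of the one map $\psi_h$. It therefore applies to any holomorphic map $f:\mathbb D\to\mathbb D$ without fixed points, univalent or not. If $\tau$ is the Denjoy–Wolff point of $f$, it gives
$$
\min_{-1<r<1}k\big(f^{\circ n}(0),r\tau\big)\le\tfrac12\operatorname{arsinh}\frac{2n\,|f(0)|}{|\tau-f(0)|}\qquad(n\ge1).
$$
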